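\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb,mathrsfs,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cantor}{{{}^\omega 2}}
\newcommand{\quot}{{\cantor/E_0}}
\newcommand{\Ez}{\mathrel{E_0}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\res}{\upharpoonright}

\begin{document}

\title{A Short Proof That $\quot$ Is Not J\'onsson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $[X]^3_=$ for the set of injective triples from a set $X$. The $3$-J\'onsson property for $X$ says that every $F : [X]^3_= \to X$ omits a value on $[Y]^3_=$ for some $Y \subseteq X$ in bijection with $X$. Let $E_0$ be eventual equality on $\cantor$.

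Chan and Meehan proved in $\mathsf{ZF+AD}$ that this property fails for $\quot$. A short self-contained proof is given here, which treats ordered and unordered triples together. It uses no dichotomy theorem, no $E_0$-trees, and no results on hyperfinite equivalence relations.
\end{abstract}

\maketitle

\section{Introduction}

A set is J\'onsson if every coloring of its finite injective tuples by its own elements omits a color on some subset of full size. Under the axiom of determinacy, $\mathsf{AD}$, this notion is of interest also for sets that cannot be wellordered. Jackson, Ketchersid, Schlutzenberg, and Woodin \cite{JKSW} asked whether $\mathbb{R}$ is J\'onsson. Holshouser and Jackson showed under $\mathsf{AD}$ that it is, and that $\quot$ has the $2$-J\'onsson property (see \cite{CM} for an account). Chan and Meehan \cite{CM} then showed that their second result does not extend to triples. The purpose of this paper is to give a simpler proof of that theorem.

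\medskip
\noindent\textbf{Theorem \ref{main}.} $(\mathsf{ZF+AD})$ The $3$-J\'onsson property and the classical $3$-J\'onsson property both fail for $\quot$. In particular, $\quot$ is not J\'onsson.
\medskip

Chan and Meehan assign to three inequivalent reals a \emph{pattern}, which records the order in which they take turns disagreeing with the other two. Their argument then has two substantial parts.

\noindent (1) To realize every pattern in a set $Y$ of full size, they lift a bijection onto $Y$ by comeager uniformization and find an $E_0$-tree whose branches lie in $\bigcup Y$. The tree comes from the proof of the Glimm--Effros dichotomy \cite{HKL}.

\noindent (2) To turn patterns into colors, they identify the set of patterns modulo tail equivalence with $\quot$. This needs the hyperfiniteness of tail equivalence \cite{DJK}, an explicit reduction, and the Cantor--Schr\"oder--Bernstein theorem. Unordered triples need a second reduction and Jackson's theorem on finite index extensions of hyperfinite relations.

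The present proof keeps the pattern and the lift, and removes the remaining machinery from both parts. In (1), the $2^n$ nodes on each level of an $E_0$-tree have to be extended in the same way. No such coordination is needed to realize one pattern. It is enough to start three points at the same place and to move one of them at a time inside a single $E_0$-class. In (2), a surjection onto the colors is enough, and the upper density of $\{n : w(n) = w(n+2)\}$ provides one. This number ignores both the beginning of the pattern $w$ and the names of its letters.

The idea of extending three reals in turn has a history. Veli\v{c}kovi\'c and Woodin \cite[Theorem 1]{VW} used it to code an arbitrary real by a triple from a superperfect set, in an instance of the oscillation method of Todorcevic \cite{T}. Lemma \ref{realize} adapts that idea to reductions of $E_0$. The later paper \cite{C} describes the $E_0$-tree method for the theorem and produces a $6$-J\'onsson function for $(\mathbb{R}/E_0) \times \kappa$ when $\kappa < \Theta$.

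Section \ref{basic} fixes notation and proves the classical uniformization fact that is needed. Section \ref{patterns} realizes all patterns, and Section \ref{jonsson} deduces the theorem. Section \ref{mycielski} is a supplement that recovers the four failures of the Mycielski property announced in \cite{CM}.

\section{Basic Information}\label{basic}

\begin{definition}
For $s \in {}^{<\omega}2$, let $N_s = \{x \in \cantor : s \subseteq x\}$. For $x,y \in \cantor$, let $x \sd y = \{k : x(k) \neq y(k)\}$, and write $x \Ez y$ when this set is finite. The $E_0$-class of $x$ is denoted $[x]$. It is countable and dense.

If $C \subseteq \cantor$, then $f : C \to \cantor$ is a \emph{reduction} when $x \Ez y \Leftrightarrow f(x) \Ez f(y)$ for all $x,y \in C$.
\end{definition}

\begin{definition}
Let $[X]^n_=$ be the set of injective $n$-tuples from $X$, and let $\mathscr{P}^n(X)$ be the set of $n$-element subsets of $X$. Write $Y \approx X$ when the two sets are in bijection.

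$X$ has the \emph{$n$-J\'onsson property} if each $F : [X]^n_= \to X$ omits a value on $[Y]^n_=$ for some $Y \subseteq X$ with $Y \approx X$. Using $\mathscr{P}^n$ in place of $[\,\cdot\,]^n_=$ gives the \emph{classical $n$-J\'onsson property}. Using injective tuples of all finite lengths gives the \emph{J\'onsson property}.
\end{definition}

The Baire category theorem for $\cantor$ will be used, as will the existence of a complete compatible metric on any $G_\delta$ subset of $\cantor$ \cite[3.11]{K}. Neither requires choice. Determinacy enters only through the next fact, which is also used in \cite{CM}. For completeness, the standard proof by the unfolded Banach--Mazur game is included (compare \cite[Section 21]{K}).

\begin{fact}[Comeager uniformization]\label{unif}
$(\mathsf{ZF+AD})$ If $R \subseteq \cantor \times \cantor$ and $(\forall x)(\exists y)R(x,y)$, then there are a dense $G_\delta$ set $C \subseteq \cantor$ and a continuous $f : C \to \cantor$ with $R(x,f(x))$ for all $x \in C$.
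\end{fact}

\begin{proof}
Players I and II alternately choose binary strings $s_0 \subsetneq s_1 \subsetneq \cdots$, and II also plays one bit on each of her turns. The outcome is $(x,y)$, where $x = \bigcup_n s_n$ and $y$ is the sequence of bits. II wins if $R(x,y)$. There are countably many possible moves, so the game is determined.

Let $\sigma$ be a strategy for I. Define positions $p_u$ for $u \in {}^{<\omega}2$, taking the $u$ in length-lexicographic order. Let $p_\emptyset$ be the opening move of $\sigma$. To obtain $p_{u^\frown b}$ from $p_u$, let II play the bit $b$ and the string $t^\frown 0$, where $t$ is the last string of the most recently defined position, and let $\sigma$ reply. The last strings of these positions form a chain, with union some $x$. For every $y$, the positions $p_{y \res n}$ form a run by $\sigma$ with outcome $(x,y)$. Taking $y$ with $R(x,y)$ shows that $\sigma$ is not winning.

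So II has a winning strategy $\tau$. For a position $p$, write $N_p$ for the neighborhood given by its last string. Let $T_0$ consist of the empty position, whose neighborhood is $\cantor$. For each $p \in T_n$, go through the one-round extensions of $p$ by $\tau$ in a fixed order, and put into $T_{n+1}$ each one whose neighborhood is disjoint from those already chosen. The chosen neighborhoods have dense union in $N_p$, since I may play any longer string. Hence each $U_n = \bigcup_{p \in T_n} N_p$ is a dense open set, and this union is disjoint. Every $x \in C = \bigcap_n U_n$ thus determines a run by $\tau$, with some outcome $(x,f(x)) \in R$. The function $f$ is continuous because $f(x) \res n$ is constant on $C \cap N_p$ for $p \in T_n$.
\end{proof}

\section{Reductions of $E_0$ Realize Every Pattern}\label{patterns}

\begin{definition}[{\cite{CM}, up to renaming letters}]
A \emph{pattern} is a sequence $w \in {}^\omega 3$ with $w(n) \neq w(n+1)$ for all $n$.

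Let $y_0,y_1,y_2 \in \cantor$ be pairwise $E_0$-inequivalent. At a coordinate where they do not all agree, exactly one $y_i$ differs from the other two. Say that $i$ \emph{dissents} there. List the dissenters in order of coordinates. The list is infinite and not eventually constant, since otherwise two of the reals would be equivalent. Collapsing each maximal block of equal entries to one entry gives a pattern, denoted $P(y_0,y_1,y_2)$.
\end{definition}

\begin{lemma}\label{realize}
$(\mathsf{ZF})$ Let $C \subseteq \cantor$ be a dense $G_\delta$ set and let $f : C \to \cantor$ be a continuous reduction. For every pattern $w$, there are pairwise $E_0$-inequivalent $y_0,y_1,y_2 \in f[C]$ with $P(y_0,y_1,y_2) = w$.
\end{lemma}

\begin{proof}
Fix a complete compatible metric $d$ on $C$. The countably many images of $C$ under finite flips of bits have a common point $p$, by the Baire category theorem. Then $Q = [p]$ is contained in $C$.

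\smallskip
\noindent\textit{Claim.} For all $q \in Q$, $\epsilon > 0$, and $m \in \omega$, there is $q' \in Q$ such that $d(q,q') < \epsilon$ and $f(q) \sd f(q')$ is a nonempty finite subset of $[m,\infty)$.
\smallskip

Indeed, $V = \{x \in C : d(q,x) < \epsilon \wedge f(x) \res m = f(q) \res m\}$ is nonempty and open in $C$. It is therefore nonmeager, so it contains some $x \notin Q$. For this $x$ one has $f(x) \neq f(q)$, as $f$ is a reduction. Thus $\{x \in V : f(x) \neq f(q)\}$ is nonempty and open in $C$, and it contains a point $q'$ of the dense set $Q$. The set $f(q) \sd f(q')$ is finite because $q \Ez q'$. This proves the claim.

Place three markers, numbered $0,1,2$, at $p$. At stage $n$, move only marker $w(n)$. If it is at $q$, apply the claim with $\epsilon = 2^{-n}$ and with $m$ least above all elements of the previously defined sets $a_0,\dots,a_{n-1}$. Move the marker to $q'$, and let $a_n = f(q) \sd f(q')$. No choice is needed, since $q'$ can be taken first in a fixed enumeration of $Q$.

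The positions of marker $i$ form a $d$-Cauchy sequence, so they converge to some $x_i \in C$. Let $y_i = f(x_i)$. The sets $a_n$ are disjoint and $f$ is continuous, so
$$y_i \sd f(p) = \bigcup \{a_n : w(n) = i\}.$$
Hence $w(n)$ dissents at every coordinate in $a_n$, and the three reals agree outside $\bigcup_n a_n$. If $i \neq j$, then one of any two consecutive entries of $w$ lies in $\{i,j\}$, so $y_i \sd y_j$ is infinite. Finally, the $a_n$ are nonempty and $\max a_n < \min a_{n+1}$, so $P(y_0,y_1,y_2) = w$.
\end{proof}

\section{The $3$-J\'onsson Property Fails for $\quot$}\label{jonsson}

\begin{definition}
For a pattern $w$, let
$$\rho(w) = \limsup_{N \to \infty} \frac{|\{n < N : w(n) = w(n+2)\}|}{N}.$$
\end{definition}

\begin{fact}\label{density}
(i) Every $r \in [0,1]$ equals $\rho(w)$ for some pattern $w$.

(ii) The number $\rho(P(y_0,y_1,y_2))$ depends only on the set $\{[y_0],[y_1],[y_2]\}$.
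\end{fact}

\begin{proof}
(i) The set $S = \{n : \lfloor (n+1)r \rfloor > \lfloor nr \rfloor\}$ has density $r$. Let $w(0) = 0$ and $w(1) = 1$. Let $w(n+2)$ be $w(n)$ if $n \in S$, and otherwise the letter different from both $w(n)$ and $w(n+1)$.

(ii) Reordering the three reals permutes the letters of the pattern, which does not change $\rho$. Passing to equivalent reals replaces a finite initial part of the list of dissenters by another finite list. The old and new patterns then become equal after finitely many initial entries are deleted from each. Such deletions do not change $\rho$ either.
\end{proof}

\begin{theorem}\label{main}
$(\mathsf{ZF+AD})$ The $3$-J\'onsson property and the classical $3$-J\'onsson property both fail for $\quot$. In particular, $\quot$ is not J\'onsson.
\end{theorem}

\begin{proof}
Fix a surjection $h : [0,1] \to \quot$. For instance, send $\sum_n 2x(n)3^{-n-1}$ to $[x]$ for each $x \in \cantor$, and send all other numbers to one fixed class. By Fact \ref{density}(ii), the formula
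$$F(\{[y_0],[y_1],[y_2]\}) = h\big(\rho(P(y_0,y_1,y_2))\big)$$
defines a function $F : \mathscr{P}^3(\quot) \to \quot$.

Let $Y \subseteq \quot$ and let $B : \quot \to Y$ be a bijection. Fact \ref{unif}, applied to the relation $y \in B([x])$, gives a dense $G_\delta$ set $C$ and a continuous $f : C \to \cantor$ with $[f(x)] = B([x])$ for all $x \in C$. Since $B$ is injective, $f$ is a reduction. By Lemma \ref{realize}, every pattern is realized by three reals whose classes are distinct members of $Y$. By Fact \ref{density}(i) and the surjectivity of $h$, it follows that $F[\mathscr{P}^3(Y)] = \quot$.

So $F$ refutes the classical $3$-J\'onsson property. The map $(a,b,c) \mapsto F(\{a,b,c\})$ refutes the $3$-J\'onsson property. Extending that map by a constant to tuples of other lengths refutes the J\'onsson property.
\end{proof}

\section{The Mycielski Property Fails for $E_0$, $E_1$, $E_2$, and $E_3$}\label{mycielski}

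Nothing in this section is used above. It takes place in $\mathsf{ZFC}$, and $\leq_B$ denotes Borel reducibility.

\begin{definition}
Let $E$ be an equivalence relation on a Polish space $X$. For $A \subseteq X$, let $[A]^n_E$ be the set of pairwise $E$-inequivalent $n$-tuples from $A$. $E$ has the \emph{$n$-Mycielski property} if each comeager subset of ${}^nX$ includes $[A]^n_E$ for some Borel $A$ with $E \leq_B E \res A$.
\end{definition}

\begin{theorem}[\cite{CM}]
The $3$-Mycielski property fails for $E_0$.
\end{theorem}

\begin{proof}
The set $D = \{(y_0,y_1,y_2) : (\exists k)(y_0(k) = y_1(k) \neq y_2(k))\}$ is dense open. A Borel reduction of $E_0$ to $E_0 \res A$ is continuous on a dense $G_\delta$ set \cite[8.38]{K}. Lemma \ref{realize} with $w = 0101\cdots$ then gives a triple in $[A]^3_{E_0}$ in which $2$ never dissents. This triple is not in $D$.
\end{proof}

\begin{definition}
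Two sequences in ${}^\omega(\cantor)$ are $E_1$-equivalent if they are eventually equal, and $E_3$-equivalent if they are $E_0$-equivalent in every entry. Two reals $x,y \in \cantor$ are $E_2$-equivalent if $\sum_{k \in x \sd y} \frac{1}{k+1} < \infty$, and $Z_0$-equivalent if $x \sd y$ has density zero.
\end{definition}

For $E_1$, $E_2$, and $E_3$, the structure theorems used in \cite{CM} can be replaced by the following known nonreducibility results, which are quoted without proof.

\begin{fact}\label{nonred}
$E_1 \not\leq_B E_0$ \cite{KL}, $E_3 \not\leq_B E_0$ \cite{HK}, and $E_2 \not\leq_B Z_0$ \cite{H,O}. See also \cite[Section 4d]{Ka}.
\end{fact}

\begin{theorem}[\cite{CM}]
The $2$-Mycielski property fails for each of $E_1$, $E_2$, and $E_3$.
\end{theorem}

\begin{proof}
For each such $E$, it suffices to find a meager equivalence relation $E' \supseteq E$ with $E \not\leq_B E'$. Indeed, if $[A]^2_E$ lies in the comeager complement of $E'$, then $E$ and $E'$ agree on $A$. A Borel reduction of $E$ to $E \res A$ would then reduce $E$ to $E'$.

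For $E_1$, let $\pi(x) = \langle x(n)(0) : n \in \omega \rangle$, and for $E_3$, let $\pi(x) = x(0)$. In both cases, define $x \mathrel{E'} y \Leftrightarrow \pi(x) \Ez \pi(y)$. Then $E \subseteq E'$ and $E' \leq_B E_0$. The relation $E'$ is meager because a generic pair differs at infinitely many of the bits read by $\pi$.

For $E_2$, let $E' = Z_0$. It is meager because $x \sd y$ has upper density $1$ for a generic pair. It includes $E_2$ because $|a \cap [m,N)|/N \leq \sum_{k \in a \setminus m} \frac{1}{k+1}$ for all $a \subseteq \omega$ and $m < N$.

In all three cases, $E \not\leq_B E'$ by Fact \ref{nonred}.
\end{proof}

\section{Conclusion}

The function $F$ of Theorem \ref{main} is defined in $\mathsf{ZF}$, and the theorem holds in every model of $\mathsf{ZF}$ that satisfies the conclusion of Fact \ref{unif}. This suggests a question about weakening the hypothesis further.

\begin{question}
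Does Theorem \ref{main} follow from $\mathsf{ZF+DC}$ and the statement that every set of reals has the Baire property?
\end{question}

\begin{thebibliography}{99}

\bibitem{C} W. Chan, \emph{Ordinal definability and combinatorics of equivalence relations}, arXiv:1711.04353.

\bibitem{CM} W. Chan and C. Meehan, \emph{Definable combinatorics of some Borel equivalence relations}, arXiv:1709.04567.

\bibitem{DJK} R. Dougherty, S. Jackson, and A. S. Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. \textbf{341} (1994), 193--225.

\bibitem{HKL} L. A. Harrington, A. S. Kechris, and A. Louveau, \emph{A Glimm--Effros dichotomy for Borel equivalence relations}, J. Amer. Math. Soc. \textbf{3} (1990), 903--928.

\bibitem{H} G. Hjorth, \emph{Actions by the classical Banach spaces}, J. Symbolic Logic \textbf{65} (2000), 392--420.

\bibitem{HK} G. Hjorth and A. S. Kechris, \emph{Recent developments in the theory of Borel reducibility}, Fund. Math. \textbf{170} (2001), 21--52.

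\bibitem{JKSW} S. Jackson, R. Ketchersid, F. Schlutzenberg, and W. H. Woodin, \emph{Determinacy and J\'onsson cardinals in $L(\mathbb{R})$}, arXiv:1304.2323.

\bibitem{Ka} V. Kanovei, \emph{Varia: Ideals and equivalence relations, beta-version}, arXiv:math/0610988.

\bibitem{K} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol. 156, Springer, 1995.

\bibitem{KL} A. S. Kechris and A. Louveau, \emph{The classification of hypersmooth Borel equivalence relations}, J. Amer. Math. Soc. \textbf{10} (1997), 215--242.

\bibitem{O} M. R. Oliver, \emph{Borel cardinalities below $c_0$}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2419--2425.

\bibitem{T} S. Todorcevic, \emph{Oscillations of real numbers}, Logic Colloquium '86, North-Holland, 1988, 325--331.

\bibitem{VW} B. Veli\v{c}kovi\'c and W. H. Woodin, \emph{Complexity of reals in inner models of set theory}, Ann. Pure Appl. Logic \textbf{92} (1998), 283--295; arXiv:math/9501203.

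\end{thebibliography}

\end{document}
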